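\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algpseudocode,enumitem}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\MOV}{\mathsf{MOV}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Poll}{\mathsf{Poll}}
\newcommand{\Trial}{\mathsf{Trial}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\title{A short proof of query-efficient winner prediction\\ in district-based elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $N$ voters choose among $m$ candidates, with plurality applied first
inside each district and then to the district winners. De, Kar and Sanyal (2026)
proved that if the margin of victory is at least $\epsilon N$, for an unknown
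$\epsilon$, then the winner can be found with probability $1-\delta$ by querying
$\widetilde O(\frac1{\epsilon^2}\log\frac m\delta\log\frac1\delta)$ votes. We give
a short, self-contained proof of their theorem. It rests on a greedy bound for the
margin of victory and on one variance calculation, and it needs no separate
treatment of few districts, unequal populations or more than two candidates. The
proof also saves the factor $\log\frac1\delta$. A brief additional argument
removes the dependence on $m$, which answers a question of De, Kar and Sanyal. The
resulting bound, $\widetilde O(\frac1{\epsilon^2}\log\frac1\delta)$, is optimal up
to a factor polylogarithmic in $1/\epsilon$.
\end{abstract}

\noindent{\small\textbf{Keywords and phrases} District-based election, Winner
prediction, Margin of victory, Query algorithms, Importance sampling}

\section{Introduction}

A \emph{district-based election} $E$ has a set $\CC$ of $m\ge2$ candidates and a
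set $\DD$ of $k$ districts. District $d$ has $n_d\ge1$ voters, each of whom names
one candidate, and $N=\sum_d n_d$. A district is won by a candidate with the most
votes there; a fixed rule, applied to the votes of that district, resolves ties.
We assume that some candidate $W$, the \emph{winner}, wins strictly more districts
than every other candidate. The \emph{margin of victory} $\MOV(E)$ is the least
number of votes whose alteration leaves some other candidate with at least as many
districts as $W$.

In the problem $\delta$-\textsc{Winner Prediction}, a randomised algorithm knows
the candidates, the populations, the tie-breaking rule and $\delta\in(0,1)$. It
learns votes by querying voters one at a time, and it has to name $W$ with
probability at least $1-\delta$. Its number of queries is to be bounded in terms of
$\MOV(E)$, about which it is told nothing.

\subsection{Motivation}

The problem models an exit poll in a parliamentary election. With two candidates it
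also asks for the cost of evaluating a majority of majorities on inputs far from
the decision boundary, a question in query complexity and property testing. We
refer to \cite{DKS26} for these connections. The purpose of this paper is to give a
direct explanation of why two levels of aggregation cost hardly more than one.

\subsection{Previous work}

For a single district with margin at least $\epsilon N$, Bhattacharyya and Dey
\cite{BD21} showed that $O(\frac1{\epsilon^2}\log\frac1\delta)$ queries suffice
when $\epsilon$ is known. They also showed that
$\Omega(\frac1{\epsilon^2}\log\frac1\delta)$ queries are needed for small
$\epsilon,\delta$ and large $N$, already with two candidates. Dey, Kar and Sanyal
\cite{DKS23} introduced the district-based problem. For two candidates and unknown
margin they obtained\footnote{As in \cite{DKS26}, $\widetilde O$ suppresses factors
polylogarithmic in $1/\epsilon$ and in $\log(1/\delta)$. In asymptotic bounds,
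$\log x$ means $\max\{1,\log_2x\}$.}
$\widetilde O(\epsilon^{-6}\log^2\frac1\delta)$ queries, and
$\widetilde O(\epsilon^{-4}\log^2\frac1\delta)$ when the populations are balanced.
The following theorem is the main result of \cite{DKS26}. We know of no proof of it
other than the original one.

\begin{theorem}[De, Kar and Sanyal \cite{DKS26}]\label{thm:dks}
For arbitrary populations and any number of candidates, there is an algorithm for
$\delta$-\textsc{Winner Prediction} such that, for all $\epsilon,\delta\in(0,1)$
and every $E$ with $\MOV(E)\ge\epsilon N$, with probability at least $1-\delta$ it
outputs $W$ after
$\widetilde O(\frac1{\epsilon^2}\log\frac m\delta\log\frac1\delta)$ queries.
\end{theorem}

Related work on auditing computes the margin of a parliamentary election from the
margins of its seats \cite{BST17}, and certifies a reported parliamentary majority
by sampling ballots \cite{M19,FLV26}.

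\subsection{Our result}

We prove Theorem~\ref{thm:dks} in the following stronger form.

\begin{theorem}\label{thm:main}
Let $\epsilon,\delta\in(0,1)$ and $\MOV(E)\ge\epsilon N$. With probability at least
$1-\delta$, Algorithm~\ref{alg:main}, which is not given $\epsilon$, outputs $W$
after
\[
O\Bigl(\frac1{\epsilon^2}\log^4\frac1\epsilon\,\log\frac m{\epsilon\delta}\Bigr)
=\widetilde O\Bigl(\frac1{\epsilon^2}\log\frac m\delta\Bigr)
\]
queries.
\end{theorem}

The only outside results used are standard tail inequalities. De, Kar and Sanyal
ask whether the factor $\log m$ is necessary. A small change to the algorithm shows
that it is not.

\begin{theorem}\label{thm:nom}
There is an algorithm with the guarantee of Theorem~\ref{thm:main} whose query
bound is $O(\frac1{\epsilon^2}\log^4\frac1\epsilon\log\frac1{\epsilon\delta})$,
whatever the number of candidates.
\end{theorem}

\section{Proof ideas}

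\subsection{Proof ideas of Theorem~\ref{thm:dks}}

We keep the overall plan of \cite{DKS26}. Fix a rival $B$ and a scale $t$. Count
the districts that $W$ retains under every alteration of $t$ votes, and subtract
the districts that $B$ can obtain by such an alteration. These are essentially the
``rich'' and ``poor'' districts of \cite{DKS26}, where it is shown that the
difference is $\widetilde\Omega(\epsilon N/t)$ at some scale. Thus, at that scale,
either the districts are cheap to poll or few of them need to be polled. The
algorithm tries all scales, halving its guess for $\epsilon$ until one candidate is
certified against every rival. Trying all dyadic scales in this way is akin to
Levin's work investment strategy; see \cite{G13}.

To carry out the plan, \cite{DKS26} divides an optimal manipulation into three
kinds of districts and studies them by exchange arguments. It then samples dyadic
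population classes separately, discards very large districts, and uses different
procedures according to whether $k$, or a population class, is small. We replace
these steps by the two arguments below.

\subsection{Handling any number of candidates}

The difference above is the lead of $W$ over $B$ that survives an adversary who may
alter $t$ votes in \emph{every} district. Let the adversary double $t$ repeatedly,
stopping as soon as the lead is gone. Each district it changes removes at least one
unit of lead, regardless of which candidates gain or lose that district. Hence a
small surviving lead at every scale yields a cheap manipulation. There is no need
to understand an optimal one.

\subsection{Handling arbitrary district populations}

Resolving district $d$ to within $t$ votes costs about $(n_d/t)^2$ queries. We poll
it with probability $p_d\approx t^2/(\epsilon^2Nn_d)$ and weight the outcome by
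$1/p_d$. Since $\sum_dn_d=N$, the variance and the expected cost are about
\[
\sum_d\frac1{p_d}=\Bigl(\frac{\epsilon N}t\Bigr)^2
\qquad\text{and}\qquad
\sum_dp_d\Bigl(\frac{n_d}t\Bigr)^2=\frac1{\epsilon^2},
\]
whatever the populations and the value of $k$. This is the Horvitz--Thompson
estimator \cite{HT52}, with the classical rule that sampling rates should vary
inversely with the square root of the cost \cite[Chapter~5]{C77}. It can be seen as
a continuous version of the class-by-class allocation in \cite{DKS26}.

\section{Organisation}

Section~\ref{sec:structure} proves the one structural lemma that we need.
Section~\ref{sec:algorithm} gives the algorithm and completes the proof of
Theorem~\ref{thm:main}, and hence of Theorem~\ref{thm:dks}.
Section~\ref{sec:nom} proves Theorem~\ref{thm:nom}.
Appendix~\ref{sec:prelim} states the two exponential tail bounds that we use.

\section{Structural result for elections with a large margin}\label{sec:structure}

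Write $w_d$ for the winner of district $d$ and $v_d(C)$ for the number of votes of
$C$ in $d$. For real $t\ge0$, let $P_d(t)$ be the set of candidates who can be made
the winner of $d$ by altering at most $t$ of its votes. Thus $P_d(0)=\{w_d\}$, and
$P_d(t)=\CC$ if $n_d\le t$. For distinct candidates $A,B$ and nonempty
$S\subseteq\CC$, put
\[
\sigma_{AB}(S)=\min_{X\in S}\bigl(\one[X=A]-\one[X=B]\bigr),
\qquad
F_{AB}(t)=\sum_{d\in\DD}\sigma_{AB}(P_d(t)).
\]
Enlarging $S$ cannot increase $\sigma_{AB}(S)$. The number $F_{AB}(0)$ is the
\emph{lead} of $A$ over $B$, that is, the number of districts won by $A$ minus the
number won by $B$.

\begin{lemma}\label{lem:structure}
Let $j\ge1$ be an integer, $\gamma=2^{-j}$ and $t_i=2^i\gamma N/k$. If
$\MOV(E)>(16j+17)\gamma N$, then for each $B\ne W$ there is
$t\in\{t_0,\dots,t_j\}$ with $F_{WB}(t)\ge8\gamma N/t$.
\end{lemma}

\begin{proof}
Write $F=F_{WB}$, and suppose that $F(t_i)<8\gamma N/t_i$ for $0\le i\le j$. Note
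also that $F(t_{j+1})\le0$: fewer than half of the districts have more than
$t_{j+1}=2N/k$ voters, and each of the others adds $-1$ to the sum.

We alter the election in stages $i=0,\dots,j+1$, stopping the moment the lead of
$W$ over $B$ is no longer positive. At any time, a district contributes $1$, $-1$
or $0$ to this lead, according to whether it is won by $W$, by $B$ or by neither.
Stage $i$ visits each district $d$ once. If the current contribution of $d$ exceeds
$\sigma_{WB}(P_d(t_i))$, we \emph{rewrite} $d$: we restore its original votes and
alter at most $t_i$ of them so that it contributes $\sigma_{WB}(P_d(t_i))$.

Once stage $i$ is complete, the lead is at most $F(t_i)$. In particular, the process
ends with a lead that is not positive. Stage $0$ makes at most $k$ rewrites. Every
rewrite lowers the lead, an integer, by at least one, so stage $i\ge1$ makes at most
$\max\{F(t_{i-1}),0\}\le8\gamma N/t_{i-1}$ rewrites. Therefore
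\[
\MOV(E)\le kt_0+\sum_{i=1}^{j+1}t_i\cdot\frac{8\gamma N}{t_{i-1}}
=(16j+17)\gamma N,
\]
contrary to the hypothesis.
\end{proof}

\section{Algorithm for arbitrary population}\label{sec:algorithm}

\subsection{Polling one district}

For $t>0$ and $\eta\in(0,1)$, the procedure $\Poll(d,t,\eta)$ returns a nonempty
set of candidates, using the first of the following rules that applies.
\begin{enumerate}[label=(\alph*),nosep]
\item If $n_d\le t$, return $\CC$ without making a query.
\item If $t<2$, query the whole district and return $\{w_d\}$.
\item Query $\lceil128(n_d/t)^2\ln(2/\eta)\rceil$ independent uniform voters of
$d$. Let $\hat v(C)$ be $n_d$ times the fraction of them who name $C$. Return
$\{C:\hat v(C)\ge\max_X\hat v(X)-t/4\}$.
\end{enumerate}
A poll is \emph{accurate} if it uses (a) or (b), or if it uses (c) and
$|\hat v(C)-v_d(C)|\le t/8$ for all $C$.

\begin{lemma}\label{lem:poll}
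$\Poll(d,t,\eta)$ makes $O((n_d/t)^2\log\frac1\eta)$ queries and is accurate with
probability at least $1-\eta$. The output $S$ of an accurate poll satisfies
$P_d(0)\subseteq S\subseteq P_d(t)$.
\end{lemma}

\begin{proof}
Cases (a) and (b) are immediate; in (b) the cost is $n_d\le4(n_d/t)^2$. In case
(c), the query bound holds because $n_d>t$. Number the candidates $1,\dots,m$. Each
vote share is then a difference of two values of a distribution function, so
Fact~\ref{fact:dkw} with $\lambda=t/(16n_d)$ gives accuracy with probability at
least $1-\eta$.

Suppose that the poll is accurate. For every $X$ we have
$\hat v(w_d)\ge v_d(X)-t/8\ge\hat v(X)-t/4$, so $w_d\in S$. If $C\in S$, then
$v_d(C)\ge\hat v(w_d)-3t/8\ge v_d(w_d)-t/2$. Transferring
$\lfloor t/2\rfloor+1\le t$ votes to $C$, or all the other votes if there are
fewer, gives $C$ strictly the most votes. Hence $C\in P_d(t)$.
\end{proof}

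\subsection{Comparing candidates at one scale}

For $\gamma\in(0,1/2]$ and $t>0$, the procedure $\Trial(\gamma,t)$ decides which
ordered pairs of distinct candidates to \emph{support}.
\begin{enumerate}[nosep]
\item Form $I\subseteq\DD$ by including each $d$ independently with probability
$p_d=\min\{1,\,t^2/(\gamma^2Nn_d)\}$.
\item If $\sum_{d\in I}(n_d/t)^2>16/\gamma^2$, abort and support no pair.
\item For each $d\in I$, let $S_d=\Poll(d,t,\gamma^2/256)$.
\item Support each pair $(A,B)$ for which
$Z_{AB}:=\sum_{d\in I}\sigma_{AB}(S_d)/p_d$ is at least $4\gamma N/t$.
\end{enumerate}

\begin{lemma}\label{lem:trial}
$\Trial(\gamma,t)$ always makes $O(\gamma^{-2}\log\frac1\gamma)$ queries. For
distinct candidates $A$ and $B$:
\begin{enumerate}[label=(\roman*),nosep]
\item if $F_{AB}(0)\le0$, it supports $(A,B)$ with probability at most $1/4$;
\item if $F_{AB}(t)\ge8\gamma N/t$, it supports $(A,B)$ with probability at least
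$3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The query bound follows from step 2 and Lemma~\ref{lem:poll}. Call the trial
\emph{clean} if it does not abort and all its polls are accurate. The sum in step 2
has mean at most $\sum_dn_d/(\gamma^2N)=1/\gamma^2$, so by Markov's inequality the
trial aborts with probability at most $1/16$. If it does not abort, then at most
$16/\gamma^2$ districts of $I$ have $n_d>t$, and only their polls can be
inaccurate. By a union bound, the trial is clean with probability at least $7/8$.

For fixed numbers $y_d\in[-1,1]$, the sum $\sum_{d\in I}y_d/p_d$ has mean
$\sum_{d\in\DD}y_d$ and variance
\[
\sum_{d\in\DD}y_d^2\,\frac{1-p_d}{p_d}\le\sum_{d:\,p_d<1}\frac1{p_d}
\le\sum_{d\in\DD}\frac{\gamma^2Nn_d}{t^2}=\Bigl(\frac{\gamma N}t\Bigr)^2.
\]
Chebyshev's inequality therefore gives, for $c>0$,
\begin{equation}\label{eq:cheb}
\Pr\Bigl[\,\Bigl|\sum_{d\in I}\frac{y_d}{p_d}-\sum_{d\in\DD}y_d\Bigr|
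\ge\frac{c\gamma N}t\Bigr]\le\frac1{c^2}.
\end{equation}
In a clean trial, Lemma~\ref{lem:poll} yields
\[
\sum_{d\in I}\frac{\sigma_{AB}(P_d(t))}{p_d}\le Z_{AB}\le
\sum_{d\in I}\frac{\sigma_{AB}(P_d(0))}{p_d}.
\]
The outer sums have unconditional means $F_{AB}(t)$ and $F_{AB}(0)$. Apply
\eqref{eq:cheb} with $c=4$ to the right-hand sum for (i), and to the left-hand sum
for (ii). In each case the error probability is at most $1/8+1/16<1/4$.
\end{proof}

\subsection{Predicting the winner}

\begin{algorithm}[H]
\caption{Winner prediction with error probability $\delta$}\label{alg:main}
\begin{algorithmic}[1]
\For{rounds $j=1,2,\dots$}
\State $\gamma\gets2^{-j}$ and $R\gets\lceil8\ln(2m/(\gamma^2\delta))\rceil$.
\State For each $t\in\{2^i\gamma N/k:0\le i\le j\}$, run $\Trial(\gamma,t)$
independently $R$ times.
\State Say that $A$ \emph{beats} $B$ if, for some $t$, more than $R/2$ of these
trials support $(A,B)$.
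\State If some candidate beats all the others, output such a candidate and halt.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Say that round $j$ \emph{fails} if it outputs a candidate other than $W$, or if
$\MOV(E)>(16j+17)\gamma N$ and it does not output $W$. By Fact~\ref{fact:hoeff}, if
each of $R$ independent trials errs with probability at most $1/4$, then at least
half of them err with probability at most $e^{-R/8}\le\gamma^2\delta/(2m)$.

Fix $B\ne W$. Since $F_{BW}(0)<0$, Lemma~\ref{lem:trial}(i) and a union bound over
the scales show that $B$ beats $W$ with probability at most $(j+1)e^{-R/8}$. If
$\MOV(E)>(16j+17)\gamma N$, then Lemma~\ref{lem:trial}(ii) applies at the scale
given by Lemma~\ref{lem:structure}, so $W$ beats $B$ except with probability
$e^{-R/8}$. Summing over $B$, round $j$ fails with probability at most
\[
m(j+2)e^{-R/8}\le\tfrac12(j+2)\gamma^2\delta\le2^{-j}\delta.
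\]
Hence, with probability at least $1-\delta$, no round fails.

In that event the algorithm outputs $W$ no later than round $J$, where $J\ge1$ is
least with $(16J+17)2^{-J}<\epsilon$. By minimality, $J=O(\log\frac1\epsilon)$ and
$2^J=O(\frac1\epsilon\log\frac1\epsilon)$. Round $j$ runs $(j+1)R$ trials, each
with $O(4^jj)$ queries. The total number of queries is thus
\[
O\Bigl(4^JJ^2\log\frac{2^Jm}\delta\Bigr)
=O\Bigl(\frac1{\epsilon^2}\log^4\frac1\epsilon\,\log\frac m{\epsilon\delta}\Bigr).
\qedhere
\]
\end{proof}

\section{Removing the dependence on the number of candidates}\label{sec:nom}

The number $m$ entered only through the union bound over rivals. We now compare
only the candidates seen in a small preliminary sample. Such a sample may miss $W$
if $W$ has very few votes, but then no other candidate is likely to be certified.

\begin{lemma}\label{lem:light}
Suppose that $W$ has fewer than $\gamma N/8$ votes in total. Then, for all $t>0$,
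$A\ne W$ and $B\ne A$, $\Trial(\gamma,t)$ supports $(A,B)$ with probability at most
$1/4$.
\end{lemma}

\begin{proof}
Call $d$ \emph{weak} if $w_d=W$ and $v_d(W)\le t/8$. Let $y_d$ be $1$ if $w_d=A$,
$-1$ if $d$ is weak, and $0$ otherwise. At most $\gamma N/t$ of the districts won
by $W$ are not weak, so $\sum_dy_d\le F_{AW}(0)+\gamma N/t\le\gamma N/t$.

An accurate poll of a weak district returns $\CC$. Indeed, $t\ge8v_d(W)\ge8$
excludes rule (b), and under rule (c) all the estimates lie in $[0,t/4]$. An
accurate poll of any other district returns a set containing $w_d$. In a clean
trial we therefore have $\sigma_{AB}(S_d)\le y_d$ for all $d\in I$, and so
$Z_{AB}\le\sum_{d\in I}y_d/p_d$. By \eqref{eq:cheb} with $c=3$, the pair is
supported with probability at most $1/8+1/9<1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nom}]
Modify round $j$ of Algorithm~\ref{alg:main} as follows. First query
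$h=\lceil(8/\gamma)\ln(1/(\gamma\delta))\rceil$ independent uniform voters from the
whole electorate, and let $H$ be the set of candidates they name. If $|H|=1$, add
any second candidate, so that $2\le|H|\le h$. Define $R$ with $h$ in place of $m$,
and output a member of $H$ if it beats all other members of $H$. The trials are
unchanged and independent of $H$, and failure of a round is defined as before.

If $W$ has at least $\gamma N/8$ votes, then
$\Pr[W\notin H]\le(1-\gamma/8)^h\le\gamma\delta$. For each fixed $H$ containing
$W$, the proof of Theorem~\ref{thm:main} bounds the probability of failure by
$h(j+2)e^{-R/8}\le\gamma\delta$.

If $W$ has fewer than $\gamma N/8$ votes, then $\MOV(E)<\gamma N/8$, since handing
these votes to a rival leaves $W$ with no district. The round can thus fail only by
giving a wrong output. Fix $H$, and for each $A\in H\setminus\{W\}$ choose one
$B\in H\setminus\{A\}$. By Lemma~\ref{lem:light} and Fact~\ref{fact:hoeff}, the
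probability that some such $A$ beats its $B$ is at most
$h(j+1)e^{-R/8}\le\gamma\delta$.

In both cases round $j$ fails with probability at most $2\cdot2^{-j}\delta$, so
running the algorithm with $\delta/2$ in place of $\delta$ gives total error at
most $\delta$. Finally, $R=O(\log\frac1{\gamma\delta})$, so round $j$ makes
$O(4^jj^2\log(2^j/\delta))$ queries, including the $h$ preliminary ones. Summing
over $j\le J$ gives the stated bound.
\end{proof}

\section{Conclusion and future research directions}

For any populations and any number of candidates, the query complexity of
predicting a district-based election is within a factor polylogarithmic in
$1/\epsilon$ of the single-district lower bound of \cite{BD21}. We do not know
whether some such factor is unavoidable.

Lemma~\ref{lem:structure} uses no property of plurality within a district except
that the voters of a district, acting together, can elect any candidate. The proof
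of Theorem~\ref{thm:main} would therefore extend to any other such rule that admits
a poll with the guarantees of Lemma~\ref{lem:poll}. It would be interesting to
determine which rules do.

\appendix
\section{Additional preliminaries}\label{sec:prelim}

\begin{fact}[Dvoretzky, Kiefer and Wolfowitz \cite{DKW56}; Massart \cite{M90}]
\label{fact:dkw}
Let $G$ be a distribution function on $\mathbb R$, and let $G_s$ be the empirical
distribution function of $s$ independent samples from $G$. For every $\lambda>0$,
\[
\Pr\Bigl[\sup_x|G_s(x)-G(x)|>\lambda\Bigr]\le2e^{-2s\lambda^2}.
\]
\end{fact}

\begin{fact}[Hoeffding \cite{H63}]\label{fact:hoeff}
If $X$ is a sum of $R$ independent $\{0,1\}$-valued random variables, then
$\Pr[X\ge\mathbb E X+\lambda R]\le e^{-2\lambda^2R}$ for every $\lambda>0$.
\end{fact}

\end{document}
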